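\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\usepackage[colorlinks=true]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{intro-theorem}{Theorem}
\expandafter\renewcommand\csname theintro-theorem\endcsname{\Alph{intro-theorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tw}{tw}

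\begin{document}

\title[Multiplier ideals and tangent vectors]{Multiplier ideals of $\QQ$-divisors and tangent vectors on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a bound for the multiplier ideals of $\QQ$-divisors on the total space of $\shO_{\PP^1}(k)$, in a range of degrees not covered by Nadel vanishing, with an error term of optimal order. The proof combines a Milnor--Wood inequality for braids with an estimate for Hankel determinants. We deduce that, for a class of weighted homogeneous singularities, the cost of cutting down non-klt curves in order to separate tangent vectors on a threefold is bounded independently of the multiplicity of these curves. We also show that on any smooth projective threefold $K_X+mL$ is very ample for $m>\max\{270,12\tau^{1/4}\}$, if $L$ is ample and $\tau L-K_X$ is nef.
\end{abstract}

\maketitle
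\tableofcontents

\section{Introduction}

This paper is concerned with the use of singular $\QQ$-divisors for separating tangent vectors. To an effective $\QQ$-divisor $D$ on a smooth complex variety, Musta\c{t}\u{a} and Popa \cite{MP} attach Hodge ideals $I_k(D)$, which come with non-triviality criteria and a vanishing theorem. The first of these is the multiplier ideal $\I\big((1-\epsilon)D\big)$, and in this case the two kinds of statements are the main tools for studying adjoint linear series. We prove a result about multiplier ideals which is needed for tangent vectors, and which the vanishing theorem does not provide.

Let $L$ be an ample line bundle on a smooth projective variety $X$ of dimension $n$. Fujita conjectured that $K_X+mL$ is free for $m\ge n+1$ and very ample for $m\ge n+2$. Freeness was studied by cutting down log canonical centers in \cite{EL}, \cite{AS}, \cite{Hel}, \cite{Kaw}; a linear bound is given in the recent \cite{Han}, and the conjectured one in the preprint \cite{OAI}. Very ampleness holds for surfaces \cite{Rei}, and there are effective results for $2K_X+mL$ \cite{Dem}, \cite{Siu}. However, already for threefolds we know of no bound for $K_X+mL$ that is independent of $X$ and $L$; see \cite{BBMT} for a conditional approach, and \cite{Dao} for a recent special case.

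The difficulty is the following. Fix a tangent vector $\xi$ at a point $x$ of a threefold, and scale $D$ so that $\I(D)$ is just contained in the ideal of $\xi$. The pair $(X,D)$ is in general not log canonical at $x$, and its non-klt locus can be a curve of arbitrarily large multiplicity. As in Miranda's examples \cite[\S5.2]{Laz}, this multiplicity is not controlled by the degree of the curve. The standard way of cutting down the curve uses an amount of $L$ equal to the multiplicity times a number $\theta$, the \emph{deficit} of $D$. One therefore needs to show that large multiplicity forces small deficit.

We consider the model case in which $D$ is homogeneous with respect to coordinates $u,v,y$ of weights $1,1,k$, and $\xi=\partial_y$. Such a divisor can be viewed on
$$Y_k=\big(\CC^3\smallsetminus\{u=v=0\}\big)/\CC^*,$$
the total space of $\shO_{\PP^1}(k)$. If we write its weighted degree as
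$$\deg D=2k+2-\theta,$$
then $\theta$ is the deficit. When $\theta>0$ and $\lfloor D\rfloor=0$, Nadel vanishing shows that the scheme defined by $\I(D)$ on $Y_k$ has length at most $k+2$. Since any $k+1$ points in distinct fibers lie on a section $y=h(u,v)$, the issue is whether $k+2$ fibers can actually be involved. Nadel vanishing excludes this only for $\theta>1$. Our main result is:

\begin{intro-theorem}\label{thmA}
For every $\epsilon>0$ there is a constant $C(\epsilon)$ with the following property. Let $k\ge1$, and let $D$ be an effective $\QQ$-divisor on $Y_k$ whose coefficients are at most $1-\epsilon$. If
$$\deg D<2k+2-\frac{C(\epsilon)}{k},$$
then $\I(D)$ contains a nonzero form of degree $k+1$ in $u$ and $v$.
\end{intro-theorem}

The order $1/k$ is optimal, and the hypothesis on the coefficients cannot be weakened to $\lfloor D\rfloor=0$; see \S\ref{examples}. In the setting of the theorem the product of the deficit and the multiplicity is thus bounded, and we obtain:

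\begin{intro-theorem}\label{thmB}
For every $\epsilon>0$ there is a constant $C'(\epsilon)$ with the following property. Let $X$ be a smooth projective threefold, $L$ an ample line bundle, and $D\equiv tL$ an effective $\QQ$-divisor with coefficients at most $1-\epsilon$ and with $\mult_xD\ge4$. Assume that in some analytic coordinates at $x$ the divisor $D$ is homogeneous for the weights $(1,1,k)$, where $k$ is arbitrary. Then $K_X+mL$ separates $1$-jets at $x$ for all $m\ge t+C'(\epsilon)$.
\end{intro-theorem}

All the hypotheses except homogeneity can always be arranged, with $t=12$ and $\epsilon=1/2$; see Remark~\ref{diffuse}. We have not been able to remove the homogeneity assumption, and so we do \emph{not} obtain a uniform very ampleness bound for all threefolds. In general we prove the weaker statement below. For comparison, the bounds that follow from \cite{Dem} and \cite{Siu} are linear in $\tau$.

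\begin{intro-theorem}\label{thmC}
Let $X$ be a smooth projective threefold, $L$ an ample line bundle, and $\tau\ge0$ such that $\tau L-K_X$ is nef. Then $K_X+mL$ is very ample for all $m>\max\{270,\,12\tau^{1/4}\}$.
\end{intro-theorem}

Theorem~\ref{thmA} is proved by regarding $D$ as a weighted configuration of points moving in the fibers of $Y_k\to\PP^1$. If the conclusion fails, then after a suitable rescaling these points collide very rarely (\S\ref{data}). An inequality of $abc$ type, proved with braids in \S\ref{abc}, then produces many fibers near which one point splits off from all the others (\S\ref{counting}). When there are many points, such fibers give too many zeros of a Hankel determinant (\S\ref{hankel}, \S\ref{many}). When almost all the weight is carried by a bounded number of points, the local exponents stabilize and we obtain a numerical contradiction (\S\ref{few}). Theorems \ref{thmB} and \ref{thmC} are proved in \S\ref{proofB} and \S\ref{proofC}.

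\section{Multiplier ideals on the total space of $\shO_{\PP^1}(k)$}

For $p\in\PP^1$ we choose a local coordinate $z$ and a trivialization of $\shO(k)$ at $p$. We denote by $\KK$ the field of Puiseux series in $z$, with the valuation $\ord$ such that $\ord z=1$. The words \emph{conjugate} and \emph{invariant} refer to its Galois group over $\CC(\!(z)\!)$. A reduced curve $S\subset Y_k$, containing no fiber and of degree $M$ over $\PP^1$, has $M$ distinct \emph{roots} $h_1,\ldots,h_M\in\KK$ at $p$, possibly of negative order. Every exponent that occurs in some $h_i$, and therefore every number $\ord(h_i-h_l)$, has denominator at most $M$. We write $a^+=\max\{a,0\}$.

\subsection{An $abc$ inequality for algebraic functions}\label{abc}
Assume that $M\ge2$, and put
$$r_p=\min_{i\ne l}\ord(h_i-h_l).$$
We say that $p$ is \emph{ordinary} for $S$ if all the numbers $\ord(h_i-h_l)$, for $i\neq l$, are equal to the same integer.

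\begin{proposition}\label{mason}
The number of points that are not ordinary for $S$ is at least $k-\sum_p r_p$.
\end{proposition}

For three sections this is essentially the Mason--Stothers theorem, and in general it is related to Yamanoi's truncated second main theorem \cite{Yam}. For us it is important that no constant depends on $M$. The argument is a version of the Milnor--Wood inequality, which was used in a similar way for sections of surface bundles in \cite{BKM}.

\begin{proof}
Let $B_M$ be the braid group and $\Delta^2$ the full twist. The fractional Dehn twist coefficient is a homogeneous quasimorphism $\tw\colon B_M\to\RR$ such that
$$|\tw(bb')-\tw(b)-\tw(b')|\le1,\qquad \tw(\Delta^2)=1,\qquad \tw|_{B_{M-1}}=0;$$
see \cite{Mal} and \cite{Fel}. Like every homogeneous quasimorphism, it is invariant under conjugation and additive on commuting elements.

Let $b_p$ be the braid traced by the roots along a small circle around $p$. For a suitable substitution $z=w^n$ we can write $h_i=h_1+w^{nr_p}g_i(w)$, where the $g_i$ are holomorphic and the $g_i(0)$ are not all equal. Hence $b_p^n$ is the product of $\Delta^{2nr_p}$ and of commuting braids, each conjugate to an element of $B_{M-1}$. It follows that $\tw(b_p)=r_p$. If $p$ is ordinary, then $b_p=\Delta^{2r_p}$ is central.

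We now take a general point of $\PP^1$ as the point at infinity. The braid along a large circle is $\Delta^{2k}$, and it is a product of conjugates of the $b_p$. We collect the central factors and apply $\tw$.
\end{proof}

\subsection{Hankel determinants}\label{hankel}
Let $h_1,\ldots,h_M$ be distinct elements of a field of characteristic $0$. Fix $i$, and put $\xi_l=1/(h_l-h_i)$ for $l\ne i$, and $\pi_s=\sum_{l\ne i}\xi_l^s$. By the Cauchy--Binet formula we have
\begin{equation}\label{CB}
H_n(i):=\det(\pi_{s+s'})_{0\le s,s'<n}=\sum_{|I|=n,\ i\notin I}\ \prod_{l<l'\in I}(\xi_l-\xi_{l'})^2.
\end{equation}
In particular, $H_n(i)$ does not change if all the $\xi_l$ are translated by the same amount. Individual determinants may vanish, but for most $i$ there are no long gaps.

\begin{lemma}\label{gaps}
If $q\ge1$ and $100q<M$, there are at most $0.06M$ indices $i$ such that $H_n(i)=0$ for all $n$ with $q<n\le100q$.
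\end{lemma}

\begin{proof}
Let $f=\prod_l(y-h_l)$, and consider the vector space
$$V=\{A_1f+A_2f'\mid \deg A_1\le q,\ \deg A_2\le q+1\}.$$
Since $f$ and $f'$ are relatively prime, $\dim V=2q+3$. The elements of $V$ have degree at most $M+q$, so its Wronskian is a nonzero polynomial of degree at most $(2q+3)M$.

Let $i$ be as in the statement, and let $n_0\le q$ be maximal such that $H_{n_0}(i)\ne0$. There is a linear recurrence of order $n_0$ that computes $\pi_s$ from the preceding terms for $n_0\le s<2n_0$. Suppose that it fails for the first time at $s=n_0+n-1$, with error $e$. Row operations give $H_n(i)=\pm H_{n_0}(i)e^{n-n_0}\ne0$, hence $n>100q$. If $w=y-h_i$, then
$$\sum_{s\ge0}\pi_sw^s=M-wf'/f.$$
We thus have polynomials $A\ne0$ and $B$, of degree at most $q$, such that $(MA-B)f-wAf'$ vanishes to order at least $100q$ at $h_i$. This is a nonzero element of $V$, so the Wronskian vanishes at $h_i$ to order at least $100q-(2q+2)$. The number of such $i$ is therefore at most $5M/96$.
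\end{proof}

\subsection{Numerical data attached to a $\QQ$-divisor}\label{data}
We begin the proof of Theorem~\ref{thmA}. We may assume that $\epsilon\le1/2$. Let $D$ have coefficients at most $1-\epsilon$ and degree $2k+2-\theta$, with $\theta>0$. For $p\in\PP^1$, let $j_p\geq 0$ be the smallest integer such that $z^{j_p}\in\I(D)$ along the fiber over $p$. We call $p$ \emph{special} if $j_p>0$. We assume that the conclusion of the theorem fails, that is,
\begin{equation}\label{fails}
\sum_pj_p\ge k+2,
\end{equation}
and we have to bound $k\theta$ in terms of $\epsilon$.

Write $D=\sum_\alpha a_\alpha S_\alpha+D^v$, where $D^v$ is supported on fibers and $S_\alpha$ is irreducible, of degree $M_\alpha\geq 1$ over $\PP^1$. Let $f_\alpha(u,v)$ be the leading coefficient, with respect to $y$, of the equation of $S_\alpha$. We define $\ell_p\ge0$ by the equality of divisors on $\PP^1$
$$\sum_p\ell_p\,p=D^v+\sum_\alpha a_\alpha\,{\rm div}(f_\alpha).$$
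We write $i\in\alpha$ if $h_i$ is a root of $S_\alpha$, and then call $a_i=a_\alpha$ the \emph{weight} of this root. If the total weight of the roots is $2+\beta$, then
\begin{equation}\label{theta}
\theta=2-\beta k-\sum_p\ell_p.
\end{equation}

For $h\in\KK$ with $\ord h\ge0$ and for $c\ge0$, put
$$b_p(h,c)=\ell_p+\sum_ia_i\min\{\ord(h_i-h),c\}-c.$$
By Gauss's lemma, $b_p(h,0)$ is the coefficient in $D$ of the fiber over $p$, so it lies in $[0,1)$.

\begin{lemma}
If $p$ is special, then $b_p$ attains a maximum, and this is at least $j_p$.
\end{lemma}

\begin{proof}
Since $z^{j_p-1}\notin\I(D)$ and $\lfloor D\rfloor=0$, there is a divisorial valuation $\nu$, centered at a point of the fiber and normalized by $\nu(z)=1$, whose log discrepancy $A(\nu)$ satisfies $\nu(D)\ge A(\nu)+j_p-1$. Such a valuation has the form $\varphi\mapsto\ord\varphi(z,h+Tz^c)$, with $T$ an indeterminate, and $A(\nu)=1+c$; see \cite[Ch.~4]{FJ}. Thus $b_p(h,c)\ge j_p$. In order to maximize $b_p$ it is enough to let $h$ run over the roots of nonnegative order. For each of these we get a concave, piecewise linear function of $c$, which is eventually decreasing.
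\end{proof}

If $p$ is special, we choose a maximizer $(h_p,c_p)$ with $c_p$ minimal. Then $c_p>0$, and the roots in the disc
$$U_p=\{h\in\KK\mid\ord(h-h_p)\ge c_p\}$$
have total weight greater than $1$. If $p$ is not special, we put $h_p=0$ and $c_p=0$. In both cases we define
$$s_p=b_p(h_p,c_p)-j_p\ge0,\qquad \gamma_p=c_p-j_p,\qquad\eta_p=\ell_p+\beta c_p.$$
For the roots at $p$ we put
$$o_i=\big(c_p-\ord(h_i-h_p)\big)^+,\qquad w_p=\sum_ia_io_i,$$
$$\lambda_{il}=\ord(h_i-h_l)-c_p+o_i+o_l\quad\text{for }i\neq l.$$
If the fiber coordinate is rescaled so that $U_p$ becomes the unit disc, then $o_i$ is the order of contact of $h_i$ with infinity, and $\lambda_{il}$ is the order of contact of $h_i$ and $h_l$ in the projective line. It follows from the definitions and from $b_p(h_p,0)\geq 0$ that
\begin{equation}\label{local}
\gamma_p=w_p+s_p-\eta_p,\qquad\lambda_{il}\ge\min\{o_i,o_l\},\qquad\sum_ia_i(o_i-c_p)^+\le\ell_p.
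\end{equation}

We now define global quantities $d$ and $x_\alpha$ by
$$\sum_pc_p=k+2d\qquad\text{and}\qquad\sum_p\sum_{i\in\alpha}o_i=M_\alpha(d+x_\alpha),$$
and we put $x_i=x_\alpha$ for $i\in\alpha$. The difference of two roots is a multivalued rational section of $\shO(k)$. Taking norms, we obtain for all $\alpha$ and $\alpha'$, possibly equal,
\begin{equation}\label{product}
\sum_p\ \sum_{i\in\alpha,\ l\in\alpha',\ i\ne l}\lambda_{il}=\sum_{i\in\alpha,\ l\in\alpha',\ i\ne l}(x_i+x_l).
\end{equation}
In particular, $x_i+x_l\ge0$ for $i\ne l$. We also have $d+x_i\ge0$ for all $i$.

\begin{lemma}\label{energy}
We have $0<\beta\le2/k$, $\sum_p\ell_p\le2$, and
$$\theta+\sum_ps_p+\sum_ia_ix_i\le\beta d,\qquad\sum_ia_ix_i\ge\epsilon\sum_ia_i|x_i|.$$
\end{lemma}

\begin{proof}
Summing the first formula in \eqref{local} over $p$, and using \eqref{theta}, we get
$$\sum_p(j_p+s_p)=k+2-\theta+\beta d-\sum_ia_ix_i.$$
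Together with \eqref{fails}, this gives the first displayed inequality.

There is a special point, so $\beta>-1$. Suppose that $\beta\le0$, and give the numbers $x_i$ and $d$ the weights $a_i$ and $-\beta$. These weights are at most $1$ and add up to $2$, while any two of the numbers have nonnegative sum. Hence $\sum_ia_ix_i-\beta d\ge0$, contradicting $\theta>0$. Thus $\beta>0$, and the bounds for $\beta$ and $\sum\ell_p$ follow from \eqref{theta}.

Finally, at most one $x_i$ is negative. If $x_1<0$ and $P=\sum_{i\ne1}a_ix_i$, then $P\ge(1+\epsilon)|x_1|$, so that $a_1|x_1|\le\frac{1-\epsilon}{1+\epsilon}P$. This gives the last inequality.
\end{proof}

The lemma implies $k\theta\le2\min\{k,d\}$. From now until the end of \S\ref{few} we argue by contradiction. We fix $\epsilon$ and consider a sequence of divisors as above with $k\theta\to\infty$; thus $k\to\infty$ and $d\to\infty$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to this sequence, and we pass to subsequences freely. Note that
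\begin{equation}\label{small}
\sum_ps_p+\sum_ia_i|x_i|=O(\beta d)=o(d)\qquad\text{and}\qquad\sum_p\eta_p\le4+\frac{4d}{k}=o(d).
\end{equation}

\subsection{Counting the fibers where a root splits off}\label{counting}
Let $T$ be a union of curves $S_\alpha$, with $M\ge3$ roots, all of weight greater than $\beta$. Let $\delta$ be the total weight of the remaining roots. We assume that $\delta<1$, and that
\begin{itemize}
\item[(H)] $\sum_{i\in T}|x_i|=o(d)$, and there are $o(Md)$ non-special points at which a root of $T$ has negative order.
\end{itemize}
Let $r_p$ be the number attached to $T$ in \S\ref{abc}, and put
$$\omega_p=\max_{i\in T}o_i,\qquad\lambda_p=\sum_{i\ne l\in T}\lambda_{il},\qquad
\zeta_p=s_p+\sum_{i\notin T}a_io_i+2\sum_{i\ne l\in T}a_ia_l\lambda_{il},$$
where pairs are ordered. By \eqref{product} and \eqref{small} we have
\begin{equation}\label{sums}
\sum_p\lambda_p\le2M\sum_{i\in T}|x_i|=o(Md)\qquad\text{and}\qquad\sum_p\zeta_p\le\delta d+o(d).
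\end{equation}
If $p$ is special, then $U_p$ contains a root of $T$, hence $\omega_p=(c_p-r_p)^+$. We say that $p$ is \emph{outer} if it is special and $r_p\le j_p-1$.

\begin{proposition}\label{count}
With the above notation, the following hold:
\begin{enumerate}
\item[i)] $\sum_p(c_p-r_p)=Md+o(Md)$.
\item[ii)] If $p$ is special, then $\epsilon\omega_p\le(j_p-r_p)^++\zeta_p$. For any $p$ with $r_p\ge j_p$, we have $\epsilon\gamma_p\le\zeta_p$.
\item[iii)] There are at least $(M-2-M\delta/\epsilon)d-o(Md)$ outer points.
\end{enumerate}
\end{proposition}

\begin{proof}
By considering a root with $o_i=\omega_p$, we see that
$$\omega_p\le\sum_{i\in T}o_i\le\omega_p+\lambda_p\qquad\text{and}\qquad\omega_p-\lambda_p\le c_p-r_p\le\omega_p.$$
Summing over $p$ gives i).

For $\sigma\ge0$, let $\mu(\sigma)$ be the total weight of the roots of $T$ with $o_i>\sigma$, and let $\mu_2(\sigma)$ be the sum of $a_ia_l$ over the ordered pairs of distinct such roots. We have $\mu_2\ge\mu(\mu-1+\epsilon)$, hence $\mu\le1-\epsilon+2\mu_2$. Integrating over $[0,\omega_p]$ and using \eqref{local}, we obtain
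$$\gamma_p\le(1-\epsilon)\omega_p+\zeta_p.$$
If $p$ is special we have $\omega_p=(\gamma_p+j_p-r_p)^+$, and otherwise $\gamma_p=0$. This implies ii).

By i) and Proposition~\ref{mason}, at least $(M-2)d-o(Md)$ points are not ordinary for $T$. We discard the non-special points mentioned in (H). In view of \eqref{small} and \eqref{sums}, assertion iii) follows if we show that every remaining point that is neither ordinary nor outer satisfies
\begin{equation}\label{rare}
\lambda_p+M\eta_p+M\zeta_p/\epsilon\ge1.
\end{equation}

Suppose first that $r_p\ge j_p$. Since $p$ is not ordinary, some $\ord(h_i-h_l)$ is larger than $j_p$; let $b\le M$ be its denominator. The pair $(i,l)$ has at least $b$ conjugates, and each of them has $\lambda\ge1/b-\gamma_p$. Thus $\lambda_p+M\gamma_p^+\ge1$, and \eqref{rare} follows from ii).

We are left with the case when $p$ is special and $j_p-1<r_p<j_p$. Let $b\geq 2$ be the denominator of $r_p$, so that $j_p-r_p\ge1/b$. The exponent $r_p$ occurs in some root of $T$, and by the minimality of $r_p$ this root has $b$ conjugates whose pairwise differences have order $r_p$. If $U_p$ is invariant, these have the same value of $o_i$, which is necessarily at least $c_p-r_p\ge1/b-\eta_p$. Hence $\lambda_p+M\eta_p\ge1$.

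If $U_p$ is not invariant, then it has a conjugate disjoint from it. Each of the two discs contains weight greater than $1$, so the roots outside them have weight less than $\beta$ and do not belong to $T$. Consequently the difference of their centers has order $r_p$. The slope of $b_p(h_p,\cdot)$ is then at most $1+\beta$ up to $r_p$, and at most $\beta/2$ afterwards. This gives $j_p\le r_p+\eta_p$, so $M\eta_p\ge1$.
\end{proof}

\subsection{The case of many roots}\label{many}
We show next that the weight cannot be spread over a large number of roots.

\begin{proposition}\label{concentration}
Fix $\delta_0$ with $0<\delta_0\le\epsilon/200$. There is a union of curves $S_\alpha$, eventually having at most $10^6$ roots, such that the remaining roots have total weight at most $\delta_0+o(1)$.
\end{proposition}

\begin{proof}
We divide the argument into three steps.

\smallskip\noindent
\emph{Step 1: the choice of $T$.} Let $\varrho=\min\{k,d\}^{1/2}$. We say that $S_\alpha$ is \emph{good} if
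\begin{equation}\label{good}
|x_\alpha|\le\varrho\beta d\qquad\text{and}\qquad\sum_{p:\,w_p\le2\eta_p}\ \sum_{i\in\alpha}o_i\le M_\alpha d/\varrho.
\end{equation}
By \eqref{small}, the roots of the other components have total weight $O(1/\varrho)$. Choose $a$ such that the roots of good components with weight less than $a$ have total weight at most $\delta_0$, while those with weight at most $a$ have total weight greater than $\delta_0$. Let $T$ be the union of the good components with $a_\alpha\ge a$. With the notation in \S\ref{counting}, we have $\delta\le\delta_0+o(1)$ and $M\le3/a$.

We need a lower bound for $a$. For $0\le\sigma\le c_p$, let $\mu_p(\sigma)$ be the total weight of the roots at $p$ with $a_i\le a$ and $o_i>\sigma$, and put $W=\sum_p\int_0^{c_p}\mu_p$. By \eqref{local} and \eqref{small} we have $W\ge\delta_0d-o(d)$. On the other hand, the Cauchy--Schwarz inequality, \eqref{local} and \eqref{product} give
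$$W^2\le(k+2d)\sum_p\int_0^{c_p}\mu_p^2\le(k+2d)\big(aW+O(\beta d)\big).$$
Since $(k+2d)\beta d=o(d^2)$, we deduce that eventually $a(k+2d)\ge\delta_0d/2$. Therefore
\begin{equation}\label{a}
\beta/a=O(\varrho^{-2}).
\end{equation}
In particular $a>\beta$, and $\sum_{i\in T}|x_i|\le M\varrho\beta d=o(d)$. At a non-special point we have $w_p\le\eta_p$, and if a root of $T$ has negative order there, then $\sum_{i\in T}o_i$ is a positive integer. Hence (H) follows from \eqref{good}.

We assume from now on that $M>10^6$, and derive a contradiction. Put $q=\lfloor M/12000\rfloor$, and form the determinants $H_n(i)$ using the roots of $T$. Call a component of $T$ \emph{degenerate} if its roots satisfy $H_n(i)=0$ for $q<n\le100q$. By Lemma~\ref{gaps}, the degenerate components have at most $0.06M$ roots altogether.

\smallskip\noindent
\emph{Step 2: the choice of fibers.} By Proposition~\ref{count}, there are eventually at least $0.99Md$ outer points. We discard some of them.

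At an outer point we have $\omega_p\ge1-\eta_p$. By \eqref{small} and \eqref{good}, only $o(Md)$ outer points satisfy $w_p\le2\eta_p$, and by \eqref{sums} only $o(Md)$ satisfy $\lambda_p\ge1/10$. We discard both kinds. At each of the remaining points we have $\gamma_p>w_p/2>0$. There is thus a root $h_i$ of $T$ with $o_i>1$, which we call \emph{distinguished}, and $\gamma_p>a/2$. The other roots of $T$ satisfy $\sum_{l\ne i}o_l<1/10$.

We claim that $h_i$ is invariant, and that
\begin{equation}\label{inner}
\ord(h_l-h_{l'})\ge j_p\quad\text{for all }l,l'\in T\smallsetminus\{i\}.
\end{equation}
Indeed, these orders exceed $j_p-1/10$, while $\ord(h_i-h_l)=r_p\le j_p-1$ for all $l\neq i$; this characterizes $h_i$. If their minimum were less than $j_p$, it would have a denominator $b\ge2$, and we would find $b$ conjugate roots whose pairwise differences have this order. At least $b-1$ of these would satisfy $o_l\ge1/b$, a contradiction.

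Since $\sum_p\gamma_p^+\le\sum_p(w_p+s_p)\le3d$, there are at most $0.1Md$ points with $\gamma_p>30/M$. At most $0.06Md+o(Md)$ points have their distinguished root on a degenerate component. Finally, let $n_p$ be the number of roots of $T$ with $\ord(h_l-h_p)\le j_p$. These have $o_l\ge\gamma_p$, hence $\lambda_p\ge n_p(n_p-1)a/2$. As $\sum_p\lambda_p\le2M^2\varrho\beta d$, it follows from \eqref{a} that $n_p+1>q/2$ for only $o(d)$ points. After discarding all of these, at least $Md/2$ points remain. We call them \emph{retained}.

\smallskip\noindent
\emph{Step 3: the zeros of the Hankel determinants.} For every nondegenerate component $S_\alpha$ of $T$, choose $n=n_\alpha$ with $q<n\le100q$ such that $H_n(i)\ne0$ for $i\in\alpha$. At any point $p$ we have
$$\ord(\xi_l-\xi_{l'})=2o_i-c_p+\lambda_{ll'}-\lambda_{il}-\lambda_{il'}.$$
It follows from \eqref{CB} that
$$e(p,i):=\ord H_n(i)-n(n-1)(2o_i-c_p)+2(n-1)\sum_{l\in T\smallsetminus\{i\}}\lambda_{il}\ \ge\ 0.$$
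The product $\prod_{i\in\alpha}H_n(i)$ is a nonzero rational section of $\shO\big(-n(n-1)kM_\alpha\big)$, while $\sum_p\sum_{i\in\alpha}(2o_i-c_p)=M_\alpha(2x_\alpha-k)$. Summing over the nondegenerate components, we obtain
\begin{equation}\label{excess}
\sum_\alpha\sum_p\sum_{i\in\alpha}\frac{e(p,i)}{n_\alpha}\le2M\sum_{i\in T}|x_i|+2\sum_p\lambda_p=o(Md).
\end{equation}

Let now $p$ be a retained point, with distinguished root $h_i$, and let $\bar h$ be the average of the other roots of $T$. Both $h_i$ and $\bar h$ lie in $\CC(\!(z)\!)$, so $r_p=\ord(\bar h-h_i)$ is an integer. By \eqref{inner} we can write
$$\xi_l=(\bar h-h_i)^{-1}+z^{j_p-2r_p}g_l,\quad\text{with }\ord g_l\ge0.$$
The power sums of the $g_l$ lie in $\CC[\![z]\!]$. The $g_l$ have at most $n_p+1$ distinct constant terms, so the Hankel matrix of these power sums has rank at most $n_p+1$ modulo $z$. Therefore
$$\ord H_n(i)\ge n(n-1)(j_p-2r_p)+n-(n_p+1).$$
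Since $2o_i-c_p=c_p-2r_p$, and $n\gamma_p\le3000q/M\le1/4$, we get
$$e(p,i)\ge n-(n_p+1)-n^2\gamma_p\ge n/4.$$
The left-hand side of \eqref{excess} is thus at least $Md/8$, a contradiction.
\end{proof}

\subsection{The case of few roots}\label{few}
We can now complete the argument.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Proposition~\ref{concentration} holds for arbitrarily small $\delta_0$, so the $10^6$ heaviest roots carry weight $2-o(1)$. After passing to a subsequence, we find a union $T$ of a fixed number of curves $S_\alpha$, of fixed degrees $M_\alpha$, whose coefficients converge to positive limits $\bar a_\alpha\le1-\epsilon$, and such that $\delta=o(1)$. We have $\sum M_\alpha\bar a_\alpha=2$, hence $M\ge3$. Lemma~\ref{energy} shows that $x_i=O(\beta d)$ for $i\in T$, and that the roots of $T$ have a bounded number of poles, counted with multiplicities. Thus (H) holds.

By Lemma~\ref{energy} and its proof we have $\sum_pj_p=k+o(d)$, so Proposition~\ref{count}~i) gives $\sum_p(j_p-r_p)=(M-2)d+o(d)$. If $r_p\ge j_p$, then $r_p-j_p\le\zeta_p/\epsilon+\lambda_p$, hence the negative terms contribute $o(d)$ to this sum. There are at least $(M-2)d-o(d)$ outer points, each contributing at least $1$, and all $r_p$ lie in $\frac1{M!}\ZZ$. It follows that the points other than the outer ones with $r_p=j_p-1$ contribute $o(d)$ to $\sum_p(j_p-r_p)^+$.

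We call $p$ \emph{typical} if it is outer, $r_p=j_p-1$, and $\zeta_p+\eta_p+\lambda_p$ is below a threshold that tends to $0$ slowly enough for this last condition to exclude only $o(d)$ points. By Proposition~\ref{count}~ii), the points that are not typical contribute $o(d)$ to $\sum_p\sum_{i\in T}o_i$.

Let $p$ be typical. One root $h_i$ of $T$ has $o_i=1+\gamma_p\ge1-o(1)$; we say that $p$ has \emph{type} $\alpha$ if $i\in\alpha$. The differences of the other roots of $T$ have orders $c_p+o(1)$. These orders lie in $\frac1{M!}\ZZ$, so they have a common value $c'$. The disc $U_p$ contains weight greater than $1$, hence at least two of these roots, hence all of them, and $c_p\le c'$. Since their total weight is greater than $1$, the maximality of $b_p(h_p,c_p)$ forces $c_p=c'$. Thus $o_l=0$ for $l\in T\smallsetminus\{i\}$, and $o_i\in\frac1{M!}\ZZ$. Now \eqref{local} gives $(1-a_\alpha)o_i=1+o(1)$, so that eventually
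$$o_i=\rho_\alpha:=(1-\bar a_\alpha)^{-1}.$$
Consequently there are $M_\alpha d/\rho_\alpha+o(d)$ typical points of type $\alpha$. At each of them, \eqref{local} becomes the exact equality
\begin{equation}\label{exact}
s_p+\sum_{l\notin T}a_lo_l=\ell_p+\beta r_p+\sigma_\alpha,\quad\text{where }\sigma_\alpha=(1+\beta-a_\alpha)\rho_\alpha-1.
\end{equation}
Since $\sum M_\alpha(1-1/\rho_\alpha)=2$ and $\sum M_\alpha a_\alpha=2+\beta-\delta$, we have
\begin{equation}\label{sigma}
\sum_\alpha M_\alpha\sigma_\alpha/\rho_\alpha=(M-1)\beta+\delta.
\end{equation}

Let $G\ge0$ be the sum of $\ell_p+\beta r_p$ over the typical points. We claim that
\begin{equation}\label{sigma2}
\sigma_\alpha=O(\beta+G/d).
\end{equation}
Indeed, by averaging, using \eqref{product} and \eqref{small}, we find a typical point of type $\alpha$ with
$$\eta_p=O(\beta+G/d),\qquad s_p=O(\beta),\qquad\sum_{l\notin T}a_l\lambda_{il}=O(\beta).$$
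Since $c_p\ge o_i\ge1$, we have $\min\{o_l,c_p\}\le c_p\lambda_{il}$. It then follows from \eqref{local} and \eqref{exact} that $-\eta_p\le\sigma_\alpha\le s_p+O(\beta c_p)$. As $\beta c_p\le\eta_p$, this proves the claim.

We now sum \eqref{exact} over the typical points. By \eqref{sigma} and \eqref{sigma2} we obtain
$$\sum_p\Big(s_p+\sum_{l\notin T}a_lo_l\Big)\ge G+(M-1)\beta d+\delta d-o(G+\beta d).$$
The left-hand side is equal to $\sum_ps_p+\delta d+\sum_{l\notin T}a_lx_l$. No root carries more than half of the weight of $T$, so $\sum_{i\in T}a_ix_i\ge0$. By Lemma~\ref{energy}, the left-hand side is therefore at most $\delta d+\beta d$. We conclude that
$$G+(M-2)\beta d\le o(G+\beta d),$$
which is impossible since $M\ge3$ and $\beta d>0$.
\end{proof}

\subsection{Examples}\label{examples}
In each of the following examples $D$ fails to be klt at points lying in $k+2$ distinct fibers.

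\begin{example}[{\bf The order $1/k$ is optimal}]
Choose $k+2$ general points of $Y_k$, and let $H_i$ be the section through all of them except the $i$-th. The divisor $D=\frac2{k+1}\sum_iH_i$ has multiplicity $2$ at each point, and $\theta=\frac2{k+1}$.
\end{example}

\begin{example}[{\bf Coefficients close to $1$}]
For $k\ge2$, let
$$D=\Big(1-\frac1{2k}\Big)\big(\{y=u^k\}+\{y=v^k\}\big)+\frac3{2k}\{y=0\}+\frac1k\{2y=u^k+v^k\}.$$
This has multiplicity $2$ at the $k$ points where $y=u^k=v^k$. At each of the points $u=y=0$ and $v=y=0$ it has two smooth branches with contact of order $k$, whose coefficients add up to $1+1/k$. Here $\theta=1/2$, so $C(\epsilon)\ge1/(4\epsilon)$ for $\epsilon=1/(2k)$.
\end{example}

\begin{example}[{\bf The icosahedron}]
Let $f$, $H$, $T$ be Klein's invariants of degrees $12$, $20$, $30$, satisfying $H^3+T^2=1728f^5$. The curve $S=\{y^3+3Hy+2T=0\}\subset Y_{10}$ has twelve singular points of type $A_4$. For $D=\frac7{10}S$ we have $\theta=1$.
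\end{example}

\section{Separation of tangent vectors}

In this part $X$ is a smooth projective threefold, $L$ is an ample line bundle, and $\mm$ is the ideal of a point $x\in X$. For a nonzero tangent vector $\xi$ at $x$, we denote by $I_\xi$ the ideal of the corresponding subscheme of length $2$. For the basic properties of multiplier ideals we refer to \cite[Ch.~9]{Laz}.

\subsection{Cutting down non-klt curves}\label{proofB}
We first record a version of the usual inductive step of \cite{EL}, \cite{Hel}, \cite{Kaw}. Let $D\equiv tL$ be an effective $\QQ$-divisor. Let $Z$ be a union of branches at $x$ of a reduced curve in $X$; we also allow $Z=\{x\}$, in which case we put $\mult_xZ=0$. We assume that $D$ and $Z$ are defined by polynomials in some analytic coordinates at $x$. All inclusions of ideals are understood at $x$.

\begin{lemma}\label{cut}
Suppose that $\vartheta>0$ is such that, for every $\lambda>0$ and for $0<\kappa\ll1$ (depending on $\lambda$), the divisor $D'=(1-\kappa)D$ satisfies
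$$\I(D')\not\subseteq I_\xi,\qquad\I(D'\cdot\mm^\vartheta)\subseteq I_\xi,\qquad\I(D'\cdot I_Z^\lambda)\subseteq I_\xi.$$
If $m>t+\vartheta\mult_xZ$, then $K_X+mL$ has a section whose germ lies in $\mm\smallsetminus I_\xi$.
\end{lemma}

\begin{proof}
Let $e=\mult_xZ$. For $q\gg0$ there is an ideal $\mathfrak b\subseteq\mm^q+I_Z$ on $X$, of finite colength, such that $\mathfrak b\otimes L^N$ is globally generated for some $N=qe+O(1)$. This is clear if $Z=\{x\}$. Otherwise, let $\overline Z$ be the Zariski closure of $Z$, and let $\mathfrak c$ be its conductor. Let $\Gamma$ be the divisor of degree $e$ on the normalization of $\overline Z$ which is cut out by $\mm$ on the branches in $Z$. We take for $\mathfrak b$ the inverse image in $\shO_X$ of $\mathfrak c(-q\Gamma)$. Global generation holds on $\overline Z$ for degree reasons, and then on $X$ by Serre's theorems applied to $I_{\overline Z}$.

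Choose $\vartheta'>\vartheta$ and $q$ such that $m>t+N\vartheta'/q$. The summation formula \cite{JM} gives
$$\I':=\I\big(D'\cdot\mathfrak b^{\vartheta'/q}\big)\subseteq\I(D'\cdot\mm^\vartheta)+\I\big(D'\cdot I_Z^{(\vartheta'-\vartheta)/q}\big)\subseteq I_\xi$$
for $\kappa\ll 1$. The quotient $\I(D')/\I'$ has finite length, and by Nadel vanishing all its elements lift to sections of $\shO_X(K_X+mL)\otimes\I(D')$. Since $\I(D')$ contains an element of $\mm\smallsetminus I_\xi$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Since $K_X+mL$ is free for $m\ge4$ by \cite{EL}, it is enough to find for every $\xi$ a section as in Lemma~\ref{cut}. We have $\I(D)\subseteq\mm^2$. After decreasing $D$ proportionally, we may assume that $\I(D)\subseteq I_\xi$ and $\I(D')\not\subseteq I_\xi$ for all $\kappa>0$.

The second condition in the lemma always holds for $\vartheta=4$. The third holds if $Z$ is the germ of the whole non-klt locus of $D$, as one sees on a log resolution. This germ is either the point $x$, or a union of closures of $\CC^*$-orbits, each of them smooth.

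Let $\Sigma\subset Y_k$ be the finite scheme defined by the multiplier ideal of $D$. We use the following standard facts. A nonzero homogeneous polynomial lies in $\I(D)$ if and only if it does so away from the origin and its degree is greater than $\deg D-k-2$. Moreover, by Nadel vanishing on $\PP(1,1,k)$, the scheme $\Sigma$ imposes independent conditions on the polynomials of any such degree. In particular, since $\I(D')\not\subseteq\mm^2$, we have $\theta=2k+2-\deg D\ge0$.

If $\deg D\le k+3$, then $\Sigma$ has length at most $6$. We apply the lemma to the whole non-klt locus, which has multiplicity at most $7$, with $\vartheta=4$.

Suppose from now on that $\deg D>k+3$. Then $k\ge2$ and $\I(D')\subseteq(y)+\mm^2$. Hence a homogeneous ideal contained in $\I(D')$ lies in $I_\xi$ if and only if it contains no element $y-h(u,v)$ of degree $k$. If $D$ is not klt along the $y$-axis, let $Z$ be this axis. If some fiber of $Y_k$ contains a length $2$ subscheme of $\Sigma$, let $Z$ consist of the one or two corresponding orbits. In both cases $\I(D'\cdot I_Z^\lambda)$ is contained in $\I(D)$ at the general points of $Z$, so it contains no element $y-h$. We conclude by the lemma, with $\vartheta=4$ and $\mult_xZ\le2$.

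In the remaining case we take for $Z$ the whole non-klt locus. For every $\vartheta>\theta$ and $\kappa\ll1$, the elements of $\I(D'\cdot\mm^\vartheta)$ have weighted order greater than $k$, hence lie in $\mm^2$. It is thus enough to bound $\theta\mult_xZ$, and we may assume that $\theta>0$. Then $\Sigma$ has length at most $k+2$, and it maps isomorphically onto its image in $\PP^1$. If its length were at most $k+1$, it would lie on a section $y=h$, and we would have $y-h\in\I(D)$, a contradiction. Theorem~\ref{thmA} now gives $\theta\le C(\epsilon)/k$, so that $\theta\mult_xZ\le3C(\epsilon)$.
\end{proof}

\subsection{A bound for arbitrary threefolds}\label{proofC}
For the last result we choose $D$ so that its multiplicity along every curve is small.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Fix a rational number $t$ with $\max\{270,12\tau^{1/4}\}\le t<m$, and put $A=tL$. On the blow-up of $X$ at $x$, with exceptional divisor $E_x$, the class $A-4E_x$ has volume at least $A^3-64$. By Fujita's approximation theorem \cite[Theorem~11.4.4]{Laz}, there is a birational morphism $g\colon X'\to X$, with $X'$ smooth, and a decomposition
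$$g^*A\sim_\QQ P+F,$$
with $P$ ample, $P^3\ge A^3-65$, and $F$ at least the pull-back of $4E_x$. We represent $P$ by a very small multiple of a general smooth divisor, and put
$$D=g_*(P+F)\equiv tL\qquad\text{and}\qquad N=g_*F.$$
Then $\mult_xD\ge4$. Write $P\equiv g^*(A-N)-E$, with $E$ exceptional. Omitting pull-backs from the notation, we have $AP^2\ge P^3$, that is,
$$2A^2N-AN^2-AE^2\le65.$$
The Hodge index theorem gives $AN^2\le(A^2N)^2/A^3\le A^2N$. Therefore
\begin{equation}\label{defect}
A^2N+(-AE^2)\le65,
\end{equation}
and both terms are nonnegative.

Let $C\subset X$ be an irreducible curve, and let $\sigma$ be the order of $E$ along the divisor obtained by blowing up $C$. Up to an arbitrarily small error, independent of $C$, we have $\mult_Cg_*P\le\sigma$. Restricting to a general surface in a large multiple of $|A|$, we see that $-AE^2\ge\sigma^2A\cdot C$. Hence $\sigma\le\sqrt{65/t}<1/2$.

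Let now $S$ be a prime divisor on $X$, with a resolution $\widetilde S$, and let $\mu=\mult_CS$. One of the divisors $K_{\widetilde S}+jL$, with $1\le j\le3$, has a nonzero section, so $(K_{\widetilde S}+3L)\cdot L\ge0$. The intersection of $S$ with a general member of $|rL|$ has $r(L\cdot C)$ points of multiplicity $\mu$. Comparing its arithmetic and geometric genera, we obtain
$$\mu(\mu-1)\le(K_X+S+3L)\cdot S\cdot L\le(\tau+3)L^2S+(L^2S)^2,$$
where we used the Hodge index theorem again. It follows that $\mu\le(3+\sqrt\tau)L^2S$. Summing over the components of $N$ and using \eqref{defect}, we get
$$\mult_CN\le(3+\sqrt\tau)L^2N\le65(3+\sqrt\tau)/t^2<0.46.$$

We conclude that $D$ has multiplicity less than $1$ outside a finite set. Thus $\I(D)\subseteq\mm^2$ has finite colength, and Nadel vanishing shows that $K_X+mL$ separates $1$-jets at $x$. It separates distinct points by \cite{AS}.
\end{proof}

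\begin{remark}\label{diffuse}
The construction of $D$ and the inequality \eqref{defect} do not involve $\tau$. For $t=12$ they give, at any point of any smooth projective threefold, a divisor $D\equiv12L$ with $\mult_xD\ge4$ and with coefficients less than $1/2$. One cannot simply replace this divisor by a weighted initial form and apply Theorem~\ref{thmA}, since the coefficients may increase under this degeneration.
\end{remark}

\begin{thebibliography}{BBMT14}

\bibitem[AS95]{AS} U.~Angehrn and Y.-T.~Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. \textbf{122} (1995), 291--308.

\bibitem[BBMT14]{BBMT} A.~Bayer, A.~Bertram, E.~Macr\`i, and Y.~Toda, \emph{Bridgeland stability conditions on threefolds II: an application to Fujita's conjecture}, J. Algebraic Geom. \textbf{23} (2014), 693--710.

\bibitem[BKM13]{BKM} R.~\.I.~Baykur, M.~Korkmaz, and N.~Monden, \emph{Sections of surface bundles and Lefschetz fibrations}, Trans. Amer. Math. Soc. \textbf{365} (2013), 5999--6016.

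\bibitem[Dao26]{Dao} K.~Dao, \emph{Fujita's very ampleness conjecture for $\mathbb P^{n-1}$-bundles over curves}, preprint arXiv:2611.09532 (2026).

\bibitem[Dem96]{Dem} J.-P.~Demailly, \emph{Effective bounds for very ample line bundles}, Invent. Math. \textbf{124} (1996), 243--261.

\bibitem[EL93]{EL} L.~Ein and R.~Lazarsfeld, \emph{Global generation of pluricanonical and adjoint linear series on smooth projective threefolds}, J. Amer. Math. Soc. \textbf{6} (1993), 875--903.

\bibitem[FJ04]{FJ} C.~Favre and M.~Jonsson, \emph{The valuative tree}, Lecture Notes in Mathematics, vol.~1853, Springer-Verlag, Berlin, 2004.

\bibitem[Fel22]{Fel} P.~Feller, \emph{The slice-Bennequin inequality for the fractional Dehn twist coefficient}, preprint arXiv:2204.05288 (2022).

\bibitem[Han26]{Han} J.~Han, \emph{A linear bound for Fujita's freeness conjecture}, preprint arXiv:2609.01574 (2026).

\bibitem[Hel97]{Hel} S.~Helmke, \emph{On Fujita's conjecture}, Duke Math. J. \textbf{88} (1997), 201--216.

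\bibitem[JM08]{JM} S.-Y.~Jow and E.~Miller, \emph{Multiplier ideals of sums via cellular resolutions}, Math. Res. Lett. \textbf{15} (2008), 359--373.

\bibitem[Kaw97]{Kaw} Y.~Kawamata, \emph{On Fujita's freeness conjecture for 3-folds and 4-folds}, Math. Ann. \textbf{308} (1997), 491--505.

\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Ergebnisse der Mathematik und ihrer Grenzgebiete, vols.~48--49, Springer-Verlag, Berlin, 2004.

\bibitem[Mal05]{Mal} A.~V.~Malyutin, \emph{Twist number of (closed) braids}, St. Petersburg Math. J. \textbf{16} (2005), 791--813.

\bibitem[MP19]{MP} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\QQ$-divisors: birational approach}, J. \'Ec. polytech. Math. \textbf{6} (2019), 283--328.

\bibitem[OAI26]{OAI} OpenAI, \emph{Fujita's freeness conjecture}, preprint, github.com/openai/math (2026).

\bibitem[Rei88]{Rei} I.~Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. \textbf{127} (1988), 309--316.

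\bibitem[Siu96]{Siu} Y.-T.~Siu, \emph{Effective very ampleness}, Invent. Math. \textbf{124} (1996), 563--571.

\bibitem[Yam04]{Yam} K.~Yamanoi, \emph{The second main theorem for small functions and related problems}, Acta Math. \textbf{192} (2004), 225--294.

\end{thebibliography}

\end{document}
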